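\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\He}{{\mathcal{H}}}
\newcommand{\Or}{{\mathcal{O}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\codim}{codim}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{When Hessenberg varieties are pure dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tymoczko showed that a Hessenberg variety can have components of different dimensions. We determine all pure-dimensional semisimple Hessenberg varieties in the flag variety of $GL_n$.

We first prove a lower bound, valid for every operator, on the dimension of each component. A semisimple Hessenberg variety is pure exactly when its dimension equals this bound or it belongs to one of five explicit families. The bound also decides purity for many other operators, including all nilpotents of hook type when the Hessenberg function is indecomposable.
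\end{abstract}

\maketitle

\section{Introduction: Background and notation}

Let $X$ be a linear operator on $\C^n$ and let $h$ be a nondecreasing function from $\{1,\ldots,n\}$ to itself. Their Hessenberg variety is
\[\He(X,h)=\{\textup{full flags } V_\bullet : XV_i\subseteq V_{h(i)} \textup{ for all } i\}.\]
A variety is {\em pure} if its irreducible components all have the same dimension. Springer fibers are pure, as are regular semisimple Hessenberg varieties.

Tymoczko \cite{T1} found the first Hessenberg varieties that are not pure. Her examples have $X$ of rank one, up to adding a scalar. For $X=E_{1n}$ she characterized purity by the condition that all corners of the Hessenberg space lie on one diagonal, and she asked whether this condition suffices for every $X$.

Later results on components treat special $X$ or special $h$. Abe and Crooks \cite{AC} and Goldin and Precup \cite{GP} study operators with conjugacy class of minimal dimension. Insko and Precup \cite{IP} find the components for semisimple $X$ and $h(i)=i+1$, and answer Tymoczko's question negatively. Can, Precup, Shareshian and U\u{g}urlu \cite{CPSU} decide irreducibility for semisimple $X$ with two eigenvalues. Gagnon, Woo and Zhuang \cite{GWZ} prove purity for subregular $X$ and $h(i)=i+1$.

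This paper decides purity for every semisimple $X$ and every $h$, and for a large class of other operators. The dimension of $\He(X,h)$ is known from its affine paving \cite{T2}, so the problem is to control the small components. Section \ref{rank} bounds their dimension from below. Sections \ref{pure} and \ref{impure} prove the two directions of the semisimple classification. Section \ref{general} allows $h(i)<i$, as in \cite{T1}. We do not settle the problem for all nilpotent operators; Section \ref{questions} shows by example that the answer there is different.

\subsection{Combinatorial data}

Until Section \ref{general} we assume that $h(i)\geq i$ and that $X$ is not scalar. We write $[i,j]=\{i,\ldots,j\}$, and $h^k$ for the $k$th iterate of $h$.

The {\em graph} $G$ of $h$ has vertex set $[1,n]$, with $i<j$ adjacent when $j\leq h(i)$. We write $i\ll j$ when $j>h(i)$, and $N(W)$ for the number of pairs $i\ll j$ in a set $W$. Every induced subgraph, renumbered in order, is again the graph of a Hessenberg function. So is the {\em mirror image} of $G$ under $i\mapsto n+1-i$.

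The {\em depth} $d_j$ is the number of neighbors of $j$ to its left. These numbers are the depths of a plane forest listed in preorder: the parent of $j$ is the last $i<j$ with $d_i=d_j-1$. This is the usual forest of the Dyck path of $h$. Its leaves are the right ends of the maximal cliques of $G$, and mirroring $G$ reflects it.

Let $\delta$ be the least value of $j-i-1$ over all pairs $i\ll j$, with $\delta=\infty$ if there are none. Equivalently, $\delta$ is the least depth that occurs twice. The graph is connected exactly when $\delta\geq1$.

For each eigenvalue $s$ of $X$ and each $k\geq 1$, count the Jordan blocks with eigenvalue $s$ and size at least $k$. List the nonzero counts as $\lambda=(\lambda_1\geq\cdots\geq\lambda_L)$, with corresponding eigenvalues $s_1,\ldots,s_L$. For semisimple $X$ the $\lambda_c$ are the multiplicities of the eigenvalues. Put
\[a=\lambda_1,\qquad b=\lambda_2,\qquad r=n-a.\]
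A pair $i\ll j$ is {\em short} if $j-i<a$, and {\em inner} if $1<i$ and $j<n$. It is a {\em gap} if $[i,j]$ contains no other nonadjacent pair.

The {\em excess} of a subvariety $Z\subseteq\He(X,h)$ is $\ex Z=\dim Z-\sum_i(h(i)-i)$. Let $\eps$ be the excess of $\He(X,h)$ itself. To compute it, fix any total order $\prec$ on the {\em colors} $1,\ldots,L$. A {\em coloring} $\kappa$ gives color $c$ to exactly $\lambda_c$ vertices. A {\em descent} is an edge $i<j$ with $\kappa(i)\succ\kappa(j)$. Then, as we recall in Lemma \ref{cells},
\begin{equation}\label{dimension}
\eps=\max_\kappa\ex\kappa,\qquad\textup{where}\quad \ex\kappa=\sum_cN(\kappa^{-1}(c))-\#\{\textup{descents of }\kappa\}.
\end{equation}

Finally, for a set $A$ of $a$ vertices put $\iota(A)=\binom a2-\sum_{j\in A}d_j$. Call $A$ {\em rooted} if it contains the parents of its elements. Define
\[\tau=\min\{\iota(A): A\textup{ is rooted},\ |A|=a\}\geq0.\]

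\subsection{Results}

\begin{theorem}\label{main1}
For every $X$, each irreducible component of $\He(X,h)$ has excess at least $\tau$. If $\delta\geq1$ and $b\leq\max(1,\delta-2)$, then $\He(X,h)$ is pure if and only if $\eps=\tau$.
\end{theorem}

\begin{theorem}\label{main2}
Let $X$ be semisimple. Then $\He(X,h)$ is pure if and only if $\eps=\tau$ or, possibly after mirroring $G$, one of the following holds.
\begin{enumerate}
\item[(a)] $h(i)=i$ for all $i$.
\item[(b)] $\lambda=(a,\ldots,a)$ and $\eps=a-h(1)$, and either $h(1)=1$ or $h^k(1)=h(1)+(k-1)a$ for $1\leq k\leq L$.
\item[(c)] $\lambda=(a,b)$ with $a-b\in\{1,2\}$, and $h(1)<a$, $h(b+1)<n$, $\eps=1$.
\item[(d)] $\lambda=(a,a)$ and $\eps=a$, and for some $p\in[2,a]$ the short gaps are $(1,p)$, $(p,p+a-1)$, $(p+a-1,n)$.
\item[(e)] $\lambda=(a,a)$ and $\eps=a-1$, and for some $p\in[3,a]$ the short gaps are $(1,p)$, $(p+a-2,n)$ and $h(p-1)=p+a-2$.
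\end{enumerate}
\end{theorem}

In particular, purity depends on the multiplicities of the eigenvalues and not on their values. Each of the following pure examples has $\tau=0<\eps$.
\[\begin{array}{c|l|l|c}
\textup{family}&\lambda&h&\eps\\ \hline
\textup{(b)}&(3,3)&(2,5,6,6,6,6)&1\\
\textup{(c)}&(3,2)&(2,4,4,5,5)&1\\
\textup{(c)}&(4,2)&(3,5,5,6,6,6)&1\\
\textup{(d)}&(4,4)&(2,5,5,7,7,7,8,8)&4\\
\textup{(e)}&(3,3)&(2,4,5,5,6,6)&2
\end{array}\]

\subsection{Properties of colorings}

Let $H=\langle E_{ji}:j\leq h(i)\rangle$, let $\Or$ be the conjugacy class of $X$, and put $Y=\Or\cap H$. Let $B$ be the group of invertible upper-triangular matrices. The set $\{g:g^{-1}Xg\in H\}$ is a principal bundle with connected group over both $\He(X,h)$ and $Y$. So their components correspond, and we work in $Y$, where
\[\ex Z=\codim H-\codim_{\Or}Z.\]
Every component has nonnegative excess. Reflecting matrices in the antidiagonal preserves $\Or$ and mirrors $G$.

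Let $M_\kappa$ be the affine space of matrices with $x_{ii}=s_{\kappa(i)}$ whose other entries $x_{ji}$ vanish unless $\kappa(i)\prec\kappa(j)$. Let $Y_\kappa$ be the set of $B$-conjugates of $M_\kappa\cap Y$. Call $\kappa$ {\em admissible} if $Y_\kappa$ is nonempty.

The next lemma is a coarse form of the pavings of \cite{T2,P}, and uses the open orbit argument of \cite{DLP}. The fact that $\eps$ depends only on $\lambda$ and $h$ is due to Harada, Precup and Robichaux \cite{HPR}.

\begin{lemma}\label{cells}
The following hold.
\begin{enumerate}
\item A coloring is admissible if $X$ is semisimple. It is also admissible if $[1,n]$ splits into $a$ sequences, the $k$th listing in color order one vertex of each color $c$ with $\lambda_c\geq k$, such that consecutive terms $i,j$ satisfy $j\leq h(i)$.
\item If $\kappa$ is admissible, then a generic point of $M_\kappa\cap H$ lies in $Y$, and $Y_\kappa$ is irreducible of excess $\ex\kappa$.
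\item The $Y_\kappa$ partition $Y$, and the numbers $\#\{i\leq t:\kappa(i)\preceq c\}$ are lower semicontinuous on $Y$.
\item Equation \eqref{dimension} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is semisimple, the diagonal matrix in $M_\kappa$ lies in $Y$. In general, take sequences as in (1), without requiring $j\leq h(i)$. Add $E_{ji}$ to the diagonal matrix for all consecutive terms $i,j$. The result is a direct sum of cyclic operators whose characteristic polynomials are the invariant factors of $X$. So it lies in $\Or$, which gives (1).

Let $P$ be the stabilizer of the partial flag formed by the spaces $\langle e_i:\kappa(i)\succ c\rangle$. It preserves $M_\kappa$, and $\dim P-\dim M_\kappa=\sum\lambda_c^2$ is the dimension of the centralizer of $X$. Hence each point of $M_\kappa\cap\Or$ has an open $P$-orbit, and its centralizer, being connected, lies in $P$. So $M_\kappa\cap\Or$ is one open orbit, and a partial flag is attached equivariantly to each $x\in\Or$. The set $Y_\kappa$ is the locus in $Y$ where this flag has position $\kappa$ relative to the standard flag. This gives (3).

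That position has codimension $\#\{i<j:\kappa(i)\succ\kappa(j)\}$, and $M_\kappa\cap H$ has codimension $\#\{i\ll j:\kappa(i)\prec\kappa(j)\}$ in $M_\kappa$. This gives (2), so $\eps\leq\max\ex\kappa$, with equality for semisimple $X$. Perturbing the $s_c$ shows that every $X$ is a limit of semisimple operators with the same $\lambda$. Semicontinuity of fiber dimension in a projective family gives (4).
\end{proof}

A coloring is {\em increasing} on a set if its colors appear there in order from left to right. Suppose color $1$ comes first, its class is $A$, and $J$ is the complement. Counting the edges whose right end is in $A$ gives
\begin{equation}\label{split}
\ex\kappa=\iota(A)+\ex(\kappa|_J).
\end{equation}
Taking $\kappa$ increasing on $J$ shows $\eps\geq\iota(A)$ for every $A$. If there is a short pair then $\delta\leq a-2$, and $a$ vertices of least depth have $\iota\geq1$. So {\em a short pair forces $\eps\geq1$}.

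\begin{lemma}\label{restrict}
Let $X$ be semisimple and $Y$ pure, and let $\kappa$ have no descents. Then $\eps=\ex\kappa$. If $S$ is a set of consecutive colors, then the variety for the graph on $\kappa^{-1}(S)$ and the multiplicities $(\lambda_c)_{c\in S}$ is pure.
\end{lemma}

\begin{proof}
The numbers in Lemma \ref{cells}(3) are locally constant when $h(t)=t$, and $\kappa$ maximizes the others subject to these values. So $Y_\kappa$ is open. Now group the colors into those before $S$, in $S$, and after $S$. The locus where the coarser flag has the position given by $\kappa$ is open for the same reason. It is a $B$-homogeneous bundle whose fiber consists of block triangular matrices. The three blocks have disjoint spectra, so this fiber is the product of an affine space with the varieties $Y$ of the three groups.
\end{proof}

\section{Geometry of the rank condition}\label{rank}

In this section we subtract a scalar so that $s_1=0$. Then $X$ has rank $r$. Color $1$ comes first unless we say otherwise.

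\begin{proposition}\label{lower}
Every component of $Y$ has excess at least $\tau$.
\end{proposition}

\begin{proof}
Let $R_r$ be the smooth variety of matrices of rank $r$. Since $Y$ is the intersection of $\Or$ with $H\cap R_r$ inside $R_r$, it suffices to prove the following. For each component $Z$ of $H\cap R_r$ there is a rooted $A$ with $\codim H-\codim_{R_r}Z=\iota(A)$. For $r=0$ take $A=[1,n]$.

For $r>0$, choose an entry $x_{ji}$ that is not identically zero on $Z$, with $j-i$ maximal. Suppose $E_{j+1,i}\in H$. Adding multiples of row $j$ to row $j+1$ keeps $Z$ inside $H\cap R_r$, and so preserves the component $Z$. This contradicts maximality. In the same way $E_{j,i-1}\notin H$. So $[i,j]$ is a maximal clique and $j$ is a leaf.

Deleting row $j$ and column $i$ from $H$ gives the Hessenberg space $H'$ whose forest is obtained by deleting this leaf. By Gaussian elimination, a point of $R_r$ with $x_{ji}\neq0$ amounts to its row $j$, its column $i$, and its Schur complement in $R_{r-1}$. It lies in $H$ exactly when $(i-1)+(n-j)$ entries of that row and column vanish and the Schur complement lies in $H'$. Since $\codim H-\codim H'=(i-1)+(n-j)$, the claim follows by induction.
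\end{proof}

\subsection{Components with prescribed pivots}

Call row $j$ of a matrix a {\em pivot} if it is not in the span of the rows below it. On $Y_\kappa$ the set of pivots is the complement $J$ of $A=\kappa^{-1}(1)$.

A {\em branch} consists of a vertex $u$ and all its descendants; it is an interval $[u,v]$. For $j$ in a given branch put $j'=j-d_u$, so that $E_{jj'}\in H$. Since $d_{v+1}\leq d_u$, the rows of $H$ below $v$ vanish in the columns $[u',v']$.

\begin{lemma}\label{pivots}
Let $\kappa$ be admissible, and let $J$ be a disjoint union of branches and a possibly empty final segment of $[1,n]$. Suppose $\kappa(j')\prec\kappa(j)$ for each $j$ in these branches; if $X$ is semisimple we also allow $j'=j$. Then some component of $Y$ has generic pivot set $J$. If $\kappa$ is increasing on $J$, some component has excess $\ex\kappa$.
\end{lemma}

\begin{proof}
Let $x$ be generic in $M_\kappa\cap H$. For each branch, its minor on rows $[u,v]$ and columns $[u',v']$ is nonzero. Indeed, this minor either contains the monomial $\prod x_{jj'}$ in the free entries or is a product of nonzero eigenvalues. Also, the rows of the final segment are independent. These conditions are open and make every row in $J$ a pivot. So all nearby points of $Y$ have pivot set $J$. If $\kappa$ is increasing on $J$, they lie in $Y_\kappa$ by Lemma \ref{cells}(3).
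\end{proof}

\begin{proposition}\label{hook}
Suppose $b=1$, and $X$ is semisimple or $\delta\geq1$. Then some component has excess $\tau$.
\end{proposition}

\begin{proof}
Choose a rooted $A$ with $\iota(A)=\tau$ and split its complement $J$ into branches. By \eqref{split}, every coloring with first class $A$ has excess at most $\tau$. So it suffices to find one that satisfies Lemma \ref{pivots}. If $X$ is semisimple, color $J$ increasingly.

If $\delta\geq1$ then $j'<j$ for all $j\in J$, and the $j'$ are distinct. The arrows $j'\to j$ form disjoint paths that start in $A$ and continue in $J$. Order the paths so that their first vertices in $J$ decrease, and color $J$ along the paths in this order. The start of the first path, followed by $J$ in color order, is a sequence as in Lemma \ref{cells}(1). The other sequences are single vertices.
\end{proof}

\begin{lemma}\label{shape}
Suppose $\delta\leq a-2$ and $\eps=N([1,a])=N([r+1,n])$. Let $k$ be the $a$th smallest depth. Then $k\leq a-2$ and one of the following holds.
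\begin{enumerate}
\item No depth exceeds $k$. Each of $[k+1,k+r]$ and $[a+1,n]$ consists of sibling leaves of depth $k$. If $b\geq2$, then $k+1$ is adjacent to $a+2$.
\item Some depth exceeds $k$, and $(d_1,\ldots,d_{y+1})=(0,1,\ldots,\delta,\ldots,\delta,\delta+1)$ for some $y\geq a$. The set $[1,a-2]\cup\{y,y+1\}$ is rooted and has $\iota=\eps-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta$ is the least repeated depth, $\delta\leq k\leq a-2$. Since $N([1,a])=\iota([1,a])$, the set $[1,a]$ maximizes $\iota$. So the last $r$ vertices in preorder have depth at least $k$ and include all deeper vertices. By mirror symmetry, the same holds for the first $r$ vertices in postorder.

If no depth exceeds $k$, this gives the two sets of siblings. The complement of $J=\{k+1\}\cup[a+2,n]$ has $\iota=\eps$. By \eqref{split}, the classes of the increasing coloring of $J$ are cliques. This gives (1).

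Suppose $w$ is deeper than $k$. A vertex that is not an ancestor of $w$ follows $w$ in preorder or precedes it in postorder, so has depth at least $k$. Thus each depth below $k$ occurs once, and $k=\delta$. This gives (2).
\end{proof}

For $r=1$ and connected $G$, the next result is Tymoczko's criterion.

\begin{corollary}\label{hookcor}
Under the hypotheses of Proposition \ref{hook}, $Y$ is pure if and only if either $\delta\geq a-1$, or all leaves have the same depth and every other vertex has at least $r$ proper descendants.
\end{corollary}

\begin{proof}
Here $\eps=\max\iota(A)$, and purity means $\eps=\tau$. If $\delta\geq a-1$ both are zero. The second condition says that the complement of every rooted $A$ consists of vertices of maximal depth, which gives $\eps=\tau$. Conversely, if $\eps=\tau$ and $\delta\leq a-2$, then Lemma \ref{shape} applies and only its first case is possible. The second condition follows.
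\end{proof}

\begin{proposition}\label{wide}
Suppose $2\leq b\leq\delta$, and $X$ is semisimple or $b\leq\delta-2$. If $Y$ is pure and $\eps\neq\tau$, then $X$ is semisimple, $b=\delta$, and Theorem \ref{main2}(c) holds.
\end{proposition}

\begin{proof}
In the usual order of colors, the increasing coloring is admissible: join the last $\lambda_{c+1}$ vertices of class $c$ to class $c+1$ by steps of length $\lambda_{c+1}\leq\delta$. Its stratum is open and its classes after the first are cliques. So $\eps=N([1,a])$, and by mirror symmetry $\eps=N([r+1,n])$. As $\eps>\tau\geq0$, there is a short pair and Lemma \ref{shape} applies.

In case (1), the inequality $\tau<\eps$ gives a branch $S$ with $|S|\leq r$ whose top vertex has depth less than $k$. It cannot meet either set of $r$ siblings, so $S\subseteq[k+r+1,a]$. Put $J=[k+1,k+r-|S|]\cup S$, a union of single leaves and $S$. Since $k+1$ is adjacent to $a+2$, the set $J$ is a clique. Each $j'$ satisfies $j'\ll a+2$, so $j'\leq k$ and $j'\notin J$. Hence the coloring that is increasing on $J$ is admissible. Lemma \ref{pivots} gives a component of excess $\iota(A)<\eps$, a contradiction.

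In case (2), put $A=[1,a-2]\cup\{y,y+1\}$. Its complement $J$ consists of the leaves $[a-1,y-1]$, of depth $\delta$, and a final segment. Color $J$ increasingly. This is admissible if $X$ is semisimple. It is also admissible if $b\leq\delta-2$, since skipping $y$ and $y+1$ lengthens the steps above by at most two. As $\delta\geq b$, Lemma \ref{pivots} applies.

Because $\iota(A)=\eps-1$, purity forces a pair $u\ll v$ of equal color in $J$. Now $\delta+1\leq v-u\leq b+1$. So $\delta=b$, the operator $X$ is semisimple, and this class is $[u,v]\setminus\{y,y+1\}$, of size $b$. The same argument applies to every order of the colors $2,\ldots,L$.

No vertex $w\neq y$ strictly between $u$ and $v$ has depth $\delta$. Otherwise $[1,a-2]\cup\{y,w\}$ would have $\iota=\eps$, while the increasing coloring of its complement would still give $u$ and $v$ the same color. Hence $u=y-1$ and $v=y+b$. Thus a class of size $b$ starts at $y-1$ in every order. It follows that $\lambda=(a,b,\ldots,b)$ and that $b$ divides $y-a$.

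Moving color $1$ through the order, Lemma \ref{restrict} gives $N([jb+1,jb+a])=N([1,a])$ for $0\leq j<L$. All pairs at distance greater than $\delta$ are nonadjacent in $[1,a]$, and therefore in each of these intervals. One interval ends at $v$. If $a\geq\delta+3$, then $v-1$ would have depth $\delta$, which was excluded. So $a=b+2$ and $\eps=1$, and $jb+1\ll(j+1)b+2$ for $0\leq j<L$. If $L=2$, this is (c).

If $L\geq3$, restrict to the first three colors, where again $\eps=1$. We use Lemma \ref{remove} below, whose proof is independent of this section. Removing $\{1,b+1,2b+1\}$ has cost $1$ and makes the pair $b\ll 2b+2$ short. So $\eps\geq2$, a contradiction.
\end{proof}

Propositions \ref{lower}, \ref{hook} and \ref{wide} prove Theorem \ref{main1}.

\section{Semisimple Hessenberg varieties that are pure dimensional}\label{pure}

In Sections \ref{pure}--\ref{general}, $X$ is semisimple. Our main tool splits off a cyclic subspace. For $h(i)=i+1$, a recursion of this kind is used in \cite{GWZ}. For two eigenvalues, the pairs we remove are arcs of the clans used in \cite{CPSU}.

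Let $T=\{t_1<\cdots<t_L\}$ satisfy $t_{k+1}=h(t_k)$. Assume either that $t_1=1$, or that $L=2$ and $[t_1,t_2]$ is a maximal clique. To {\em remove} $T$ is to delete it from $G$ and lower every $\lambda_c$ by one. Call the resulting variety $Y'$. The {\em cost} of the removal is
\[\#\{v:v\ll t_1\}+\#\{v:t_L\ll v\}.\]
Let $U_T$ be the open set of $x\in Y$ such that coordinate $t_{k+1}$ of $x^ke_{t_1}$ is nonzero for all $k<L$.

\begin{lemma}\label{remove}
The excesses of the components of $U_T$ are those of $Y'$, increased by the cost. In particular, if $Y$ is pure, then $Y'$ is pure and $\eps=\textup{cost}+\ex Y'$.
\end{lemma}

\begin{proof}
Let $Q$ be the complement of $T$. Below, $t$ ranges over $T$ and $v$ over $Q$. For $x\in U_T$ the vectors $x^ke_{t_1}$, $k<L$, span a stable subspace. It equals $u\C^T$ for a unique $u=1+\sum u_{vt}E_{vt}$, summed over $v<t$ with $t\neq t_1$. So $U_T$ is the product of the group of such $u$ with the set of $x\in U_T$ preserving $\C^T$.

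Such an $x$ has blocks $x_T$, $x_Q$ and $y:\C^Q\to\C^T$. The block $x_Q$ ranges over $Y'$. The block $x_T$ ranges over a nonempty open subset of the variety for $T$ and $(1,\ldots,1)$, whose components have excess $0$ by \eqref{dimension}. The matrix $x$ is semisimple exactly when $y$ has the form $x_T\phi-\phi x_Q$. Equivalently, $\operatorname{tr}(yz)=0$ for all $z$ with $zx_T=x_Qz$.

Such a $z$ is determined by an arbitrary vector $w=ze_{t_1}\in\C^Q$. It imposes no condition on $H$ exactly when $ze_t\in\langle e_v:v\ll t\rangle$ for all $t$. This is equivalent to $w\in\langle e_v:v\ll t_1\rangle$. Indeed, for $t_1=1$ both conditions say $z=0$. For a maximal clique, the condition on $w$ makes $x_Qw$ supported on vertices $v<t_1$, and these satisfy $v\ll t_2$.

Thus $u$ and $y$ vary in an affine bundle of rank
\[\#\{v<t\}-(t_1-1)+L(n-L)-\#\{v\ll t\}-(n-L)+\#\{v\ll t_1\}.\]
Compared with the sums over the two blocks, $\dim\Or$ is larger by $2(L-1)(n-L)$, and $\codim H$ is larger by $\#\{v\ll t\}+\#\{t\ll v\}$. So the excess increases by
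\[\#\{v\ll t_1\}+\#\{v>t_1\}-\#\{\textup{edges }t<v\}.\]
Each $v$ with $t_1<v\leq h(t_L)$ has exactly one left neighbor in $T$, so this is the cost.
\end{proof}

\begin{lemma}\label{corner}
If $L=2$ and $G$ is connected, then every component $Z$ of $Y$ meets $U_{\{i,j\}}$ for some maximal clique $[i,j]$.
\end{lemma}

\begin{proof}
Let $h'\leq h$ be the least Hessenberg function whose space $H'$ contains $Z$, and let $G'$ be its graph. We must show that some maximal clique of $G$ is a clique of $G'$. Suppose not.

Assume $G'$ has an edge. After mirroring, it has a maximal clique $[i,j]$ with $i<j<h(i)$; take the rightmost one. Then $h'(j+1)\leq h(j)$. Otherwise $[j+1,h'(j+1)]$ would be a maximal clique of $G'$ that extends in $G$ only to the right. Conjugation by $1+tE_{j+1,j}$ therefore maps $H'$ into $H$, and so preserves $Z$. But it puts $tx_{ji}$ in position $(j+1,i)$, contradicting $Z\subseteq H'$.

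If $G'$ has no edges, choose $j$ with $x_{jj}\neq x_{j+1,j+1}$ on $Z$. The same conjugation creates a nonzero entry in position $(j+1,j)$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $Z$ be a component of $Y$. Let $S$ be the set of colors whose eigenspaces occur in the decomposition of $e_1$ at a generic point of $Z$. Then
\[\ex Z\geq\sum_{c\in S}\lambda_c-h^{|S|}(1).\]
\end{lemma}

\begin{proof}
Put $k=|S|$ and $f(z)=\prod_{c\in S}(z-s_c)$, and let $x_0\in Z$ be generic. Choose a linear form $\phi$ in the first $h^{k-1}(1)$ coordinates with $\phi(x_0^{k-1}e_1)=1$ and $\phi(x_0^me_1)=0$ for $m<k-1$. Let
\[\widetilde H=H\oplus\{\xi\phi:\xi\in\langle e_j:j>h^k(1)\rangle\}.\]
The last $n-h^k(1)$ coordinates of $f(x)e_1$ vanish on $H$. Their derivative at $x_0$ in the direction $\xi\phi$ is $\xi$. So near $x_0$ they cut out $H$ in $\widetilde H$. Hence $Z$ agrees near $x_0$ with $\widetilde H\cap\{x\in\Or:f(x)e_1=0\}$. The second set is smooth of codimension $n-\sum_{c\in S}\lambda_c$ in $\Or$, and $\codim\widetilde H=\codim H-n+h^k(1)$.
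\end{proof}

\begin{proposition}\label{suff}
In each of the cases (a)--(e) of Theorem \ref{main2}, $Y$ is pure.
\end{proposition}

\begin{proof}
In case (a) all colorings have the same excess. In the other cases we show that each component $Z$ has excess at least the stated value of $\eps$. These bounds will not use the hypothesis on $\eps$. Case (b) follows from Lemma \ref{cyclic}.

In case (c), normalize so that $X^2=1$. As $h^2(1)\leq h(b+1)<n$, the function $(x^2)_{n1}$ vanishes on both $H$ and $\Or$. If its differential is nonzero at a generic $x\in Z$, then $H$ and $\Or$ meet there inside a smooth hypersurface, so $\ex Z\geq1$. Otherwise $xE_{1n}+E_{1n}x=0$. Then $e_1$ and the last coordinate form are eigenvectors with opposite eigenvalues. The hypotheses are mirror symmetric, so we may assume that $e_1$ has color $1$. Lemma \ref{cyclic} gives $\ex Z\geq a-h(1)\geq1$.

Put $\eta=1$ in case (d) and $\eta=0$ in case (e), and let $q=p+a-2+\eta$. In both cases:
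\begin{itemize}
\item $h(1)=p-1$, and the vertices not adjacent to $n$ are $[1,q]$;
\item $p-1+\eta\ll p+a-1$, and no other inner pair is short.
\end{itemize}
These conditions are mirror symmetric. We prove by induction on $a$ that they imply $\ex Z\geq a-1+\eta$ whenever $p\geq2$ and $q<n$.

If $p=2$, vertex $1$ is isolated. Deleting it lowers the excess by $a-1$ and leaves multiplicities $(a,a-1)$. The remaining excess is at least $\eta$, by the bound for (c) when $\eta=1$. The case $q=n-1$ is symmetric.

Otherwise $G$ is connected. Choose $[i,j]$ as in Lemma \ref{corner} and remove $\{i,j\}$. This clique does not contain the displayed nonadjacent pair, so after mirroring $j\leq p+a-2$.

Suppose $i=1$. The cost is $n-h(p-1)\geq a-p+2$. The mirror image of Lemma \ref{cyclic} bounds the excess of each component of $Y'$ below by one of two numbers. One is $a-1-(n-q)$, and the other is the number of remaining $v\ll q+1$. Both are at least $p-3+\eta$, as required.

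Suppose $i>1$. The pair $i\ll j+1$ is inner. It is not the short pair $(p,p+a-1)$, since $h(p-1)\geq p+a-2$ and the clique is maximal. So $j-i\geq a-1$, and $i<p<j\leq q$. The cost is at least $1$, because $j\ll n$. The removal shortens a pair by two only if its length was at least $a+1$, so no inner pair becomes short. Thus the conditions hold for $Y'$ with $a-1$ and $p-1$, and induction applies.
\end{proof}

\section{Semisimple Hessenberg varieties that are not pure dimensional}\label{impure}

Propositions \ref{lower} and \ref{suff} prove that the conditions of Theorem \ref{main2} are sufficient. We now assume $Y$ is pure and prove that they are necessary. If there is no short pair, Lemma \ref{restrict} gives $\eps=0=\tau$. Propositions \ref{hook} and \ref{wide} handle $b=1$ and $b\leq\delta$. So we may assume
\begin{equation}\label{narrow}
b\geq2,\qquad \delta\leq\min(a-2,b-1),\qquad G\textup{ has an edge}.
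\end{equation}
Throughout, we compute the excess of a pure variety from an increasing coloring.

\subsection{Two eigenvalues}

\begin{proposition}\label{two}
Suppose $L=2$, $Y$ is pure, and \eqref{narrow} holds. Then, up to mirroring, $G$ has one of the following types.
\begin{enumerate}
\item[(i)] $a=b+1$, and the short gaps are $(1,a)$ and $(a,n)$.
\item[(ii)] $a=b$, the only short gap is $(1,p)$, and $p=2$ or $h(p-1)=p-1+a$.
\item[(iii)] $a=b$, and the short gaps are $(1,p)$, $(p,p+a-1)$, $(p+a-1,n)$.
\item[(iv)] $a=b$, the short gaps are $(1,p)$ and $(p+a-2,n)$, and $h(p-1)=p+a-2$.
\end{enumerate}
These belong to the families (c), (b), (d), (e), respectively.
\end{proposition}

\begin{proof}
The last assertion follows from $\eps=N([1,a])+N([a+1,n])$. We prove the first by induction on $n$. Note that only type (iii) has an inner short pair, and it has exactly one.

{\em Step 1: $G$ is disconnected.} Let $g(S)$ count the edges $i<j$ with $i\in S$ and $j\notin S$. Up to a constant, this is the excess of the coloring with first class $S$. In any of our graphs, let $\gamma(k)$ be the value of $g$ on the first $k$ vertices. Counting edges gives
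\begin{equation}\label{swap}
g([1,k-1]\cup\{k+1\})\geq\gamma(k-1)+\gamma(k+1)-\gamma(k),
\end{equation}
with strict inequality if $k$ and $k+1$ are adjacent.

Let $C$ be a connected component with at least two vertices, and $C'$ its complement. Suppose $|C'|\geq2$. Write $a=k+k'$ with $0<k<|C|$ and $0<k'<|C'|$. By Lemma \ref{restrict}, $\gamma_C(k+t)+\gamma_{C'}(k'-t)$ is the maximum of $g$ on $a$-element sets for each $t=-1,0,1$. Adding \eqref{swap} for $C$ and $C'$ gives a larger value, which is impossible. So we may assume $C=[2,n]$. The varieties for $C$ with multiplicities $(a-1,b)$ and $(a,b-1)$ are pure, since $Y$ is a disjoint union of vector bundles over them.

Using both orders of the colors, $\gamma_C$ takes the same maximal value at $a-1$, $a$, $b-1$ and $b$. If $a=b+1$, this contradicts \eqref{swap} with $k=b$. If $a\geq b+2$, it shows that the $b$th vertex of $C$ has as many right neighbors as left neighbors, so at most $b-1$. Then $(b,2b)$ is an inner short pair for $C$ and $(a-1,b)$, contrary to induction. So $a=b$. By induction, $C$ with $(a,a-1)$ has no short pair or has type (i). This gives type (ii) or (iii), with $p=2$.

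{\em Step 2: $G$ is connected and $b=2$.} Here $\delta=1$, and Lemma \ref{shape} applies. In its first case $[k+1,n]$ is a clique and $d_{k+2}=k=d_n\geq n-k-1\geq3$. This forces $\delta\geq2$. So its second case holds for both $G$ and its mirror image. The root then has a child that is not a leaf, with at least $a-2$ children on each side. As $n=a+2$, we get $a=3$ and depths $(0,1,1,2,1)$. This is type (i).

{\em Step 3: $G$ is connected and $b\geq3$.} Every removal leaves an edge, since $n\geq6$. Let $(i,j)$ be a gap. If $i>1$, the {\em left removal} uses the maximal clique ending at $j-1$, and leaves $i-1\ll j-2$ in the new numbering. If $j<n$, the {\em right removal} uses the maximal clique starting at $i+1$, and leaves $i\ll j-1$. Applying one of them to a gap of least length preserves \eqref{narrow}, so $a-b\leq1$ by induction. Consequently, induction applies after any removal that leaves a short pair.

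Suppose $a=b+1\geq4$, and let $(i,j)$ be a short gap. If $i>1$, the left removal shows that it is $(2,a+1)$ or $(a,n)$. If $j<n$, the right removal shows that it is $(1,a)$ or $(a-1,n-1)$. So it is $(1,a)$ or $(a,n)$; assume the former. After its right removal, $a-1\ll n-2$. This implies $a\ll n$ in $G$, which gives type (i).

Suppose $a=b$ and there is an inner short gap $(i,j)$. After mirroring, $i\geq3$. The left removal leaves an inner short pair, so gives type (iii). Hence $j-i=a-1$ and $(j,n)$ is a gap of $G$. Connectedness gives $j\leq n-2$, so by symmetry $(1,i)$ is a gap too. This determines $(i,j)$, and $G$ has type (iii).

Finally, suppose $a=b$ and no inner pair is short. After mirroring, $(1,p)$ is a short gap, with $p\geq3$. Let $(q,n)$ be the other short gap, or put $q=a$ if there is none. Then $\eps=(a-p+1)+(q-a)$. Removing $\{1,p-1\}$ has cost $n-h(p-1)$ and leaves excess $\max(q-a-1,0)$. If $q=a$, this gives type (ii).

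If $q>a$, it gives $h(p-1)=p+a-2$. By symmetry, the vertices $v\ll q+1$ are $[1,q+1-a]$. Removing $\{q+1,n\}$ after $\{1,p-1\}$ has cost at most $q-a-1$, so $p-1$ is one of these vertices. Thus $q\geq p+a-2$, with equality if $q=a+1$.

If $q\geq a+2$, remove $\{2,h(2)\}$ from $G$ instead, noting that $p<h(2)\leq q$. Both $(1,p-1)$ and $(q-2,n-2)$ are then short, so the result has type (iii) or (iv), with parameter $p-1$. Type (iii) would give $q=p+a-1$ and $p\ll q$ in $G$, an inner short pair. So it has type (iv) and $q=p+a-2$. Hence $G$ has type (iv).
\end{proof}

In type (ii) we also have
\begin{equation}\label{fine}
h(t)\geq t+a\qquad\textup{for }2\leq t<p,
\end{equation}
because the coloring with first class $[1,a+1]\setminus\{t\}$ has excess $\eps+t+a-h(t)$.

\subsection{Three or more eigenvalues}

The next result completes the proof of Theorem \ref{main2}.

\begin{proposition}
If $L\geq3$, $Y$ is pure, and \eqref{narrow} holds, then Theorem \ref{main2}(b) holds up to mirroring.
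\end{proposition}

\begin{proof}
A {\em window} for a set of colors is the interval they occupy in an increasing coloring, for an order in which they are consecutive. The variety of each window is pure by Lemma \ref{restrict}. Moving one other color across a window shifts it by the multiplicity of that color. So every short pair lies in a window for the colors $1,2$, and also in a window for any larger set of colors. In Steps 1--3 we assume $G$ is connected, so $a\geq3$.

{\em Step 1: all multiplicities are equal.} Apply Proposition \ref{two} to a window for $1,2$ containing a gap of least length. This gives $a-b\leq1$.

Suppose $a=b+1$. That window has type (i), so $\delta=b-1$ and all intervals of at most $b$ vertices are cliques. Hence $\eps=1$, and the class of color $1$ contains a short pair in every increasing coloring. So every window for $1,2$ has type (i). The window starting at $\lambda_3+1$ has the gap $(\lambda_3+1,\lambda_3+a)$. This gap also lies in the window starting at $1$, so $\lambda_3=b$. Restrict to the first three colors. Removing $\{1,b,2b\}$ has cost $1$ and leaves $b+1\ll 2b+1$ short. So $\eps\geq2$, a contradiction.

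Thus $a=b$. Suppose some color has multiplicity $m<a$. If $m\geq\delta+2$, a window with multiplicities $(a,m)$ contains a gap of least length. It has type (i), which gives $\delta=m-1$, a contradiction. So intervals of $m$ vertices are cliques. Restrict to a window with multiplicities $(a,a,m)$ containing a short pair; it has $\eps>0$. Comparing the three positions of the smaller color gives, after mirroring,
\[N([1,a])=N([m+1,m+a])>0.\]
So $[1,2a]$ has type (iii) with $p=m+1$, and this equation reads $a-p+1=1$. Then $2a-1\ll2a$, contradicting connectedness.

{\em Step 2: short gaps occur only at the ends.} Divide $[1,n]$ into consecutive blocks $B_1,\ldots,B_L$ of size $a$. No window $B_j\cup B_{j+1}$ has type (iii). Otherwise one of its outer gaps would be an inner gap of length less than $a-1$ in a neighboring window. So no such window has an inner short pair. Each short gap therefore starts at $1$, ends at $n$, or joins the two ends of a middle block.

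Suppose the last case occurs. Restrict to three blocks, so that the gap is $(a+1,2a)$. If $B_1\cup B_2$ has type (iv), then $p=3$ and $\eps=a-1+N(B_3)$. Removing $\{1,2,a+1\}$ has cost $a+1$ and leaves excess at least $N(B_3)-1$, which is too much. By symmetry $B_2\cup B_3$ does not have type (iv) either.

So both windows have type (ii), up to mirroring, and $\eps=1$. Moreover,
\[h(1)\in\{a,a+1\},\qquad h(a)=h(a+1)=2a-1,\qquad h(2a-1)=3a-1.\]
Removing $\{1,h(1),2a-1\}$ has cost $1$. Whichever of $a$ and $a+1$ remains forms a short pair with $2a$. So $\eps\geq2$, a contradiction.

{\em Step 3: the iterates of $h$.} After mirroring, $(1,p)$ is a short gap. Put $t_k=h^{k-1}(1)$. The first window has type (ii), so $t_2=p-1$ and $t_3=p-1+a$. Suppose $t_j=p-1+(j-2)a$ for $2\leq j\leq k$, where $3\leq k\leq L$. Restrict to the first $k$ blocks and remove $\{t_1,\ldots,t_k\}$. In the increasing coloring of the remainder, all classes but the last are cliques. Hence
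\[a-p+1+N(B_k)=ka-h(t_k)+\max(N(B_k)-1,0).\]
So $t_{k+1}=t_k+a$ if $N(B_k)=0$, as is the case for $k<L$. If also $N(B_L)=0$, we obtain (b).

Otherwise there is a short gap $(q,n)$, and $h(t_L)=t_L+a-1$. The last window is a mirror image of type (ii). So $d_{q+1}=a$, and \eqref{fine} gives $d_j\geq a$ for $q<j<n$. Since $t_L+a<n$ has depth less than $a$, we get $t_L+a\leq q$, and hence $n-q\leq a-2$.

After the removal, the last window has multiplicities $(a-1,a-1)$. In it the pair $q\ll n$ is still short, and $q+1$ still has $a$ left neighbors. But the mirror images of types (ii)--(iv) allow this vertex at most $a-1$ left neighbors. This is a contradiction.

{\em Step 4: $G$ is disconnected.} Suppose a connected component and its complement both have at least two vertices. Give the colors $1,2$ to initial segments of both, each of size at least two. Lemma \ref{restrict} then contradicts Step 1 of Proposition \ref{two}. So we may assume that $1$ is isolated and $[2,n]$ is connected.

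For each color $c>1$, restrict to $[1,a+\lambda_c]$. Corollary \ref{hookcor} excludes $\lambda_c=1$, and Proposition \ref{two} then gives $\lambda_c=a$. The variety for $[2,n]$ with multiplicities $(a,\ldots,a,a-1)$ is pure. By Step 1 it has no short pair. So $\eps=a-1$, which is (b) with $h(1)=1$.
\end{proof}

\section{Generalizing to all Hessenberg functions}\label{general}

Let $h:[1,n]\to[0,n]$ be any nondecreasing function. Put $I=\{i:h(i)<i\}$ and $h^+(i)=\max(h(i),i)$. The following reduces the semisimple classification for $h$ to Theorem \ref{main2}, or to the trivial case of a scalar operator.

\begin{proposition}
If $|I|>\dim\ker X$, then $\He(X,h)$ is empty. Otherwise, delete $I$ from the graph of $h^+$ and lower the multiplicity of the eigenvalue $0$ by $|I|$. The resulting variety is pure if and only if $\He(X,h)$ is pure.
\end{proposition}

\begin{proof}
The vertices in $I$ are isolated. Since $X$ is semisimple, $\He(X,h)$ is the open and closed subset of $\He(X,h^+)$ where $X$ acts by $0$ on $V_i/V_{i-1}$ for all $i\in I$.

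Project to the stable partial flag formed by the $V_t$ with $h^+(t)=t$, and fix the multiplicities $\lambda_{c,t}$ on its successive quotients. The base is then homogeneous of dimension $\sum_c\binom{\lambda_c}2-\sum_{c,t}\binom{\lambda_{c,t}}2$. The fiber is the product of the Hessenberg varieties of the connected components of the graph. Deleting $I$ preserves these fibers and changes the dimensions of all the bases by the same amount.
\end{proof}

\section{Questions}\label{questions}

Although the dimension depends only on $\lambda$ and $h$, purity does not. Let $X$ be nilpotent with Jordan blocks of sizes $2,2,1$, and let $h=(3,3,5,5,5)$. Since $X^2=0$, the variety $\He(X,h)$ is the union of the loci where $V_2$ is stable and where $V_3$ is stable. Every stable plane contains a line $\ell\subseteq\operatorname{im}X$ and lies in $X^{-1}\ell$, so these planes form an irreducible threefold. The first locus is therefore irreducible of dimension $7$, and by duality so is the second. Thus $\He(X,h)$ is pure, with $\eps=1$ and $\tau=0$. By Theorem \ref{main2}, the semisimple variety with the same $h$ and $\lambda=(3,2)$ is not pure.

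\begin{question}
Which nilpotent Hessenberg varieties outside the range of Theorem \ref{main1} are pure?
\end{question}

Proposition \ref{lower} uses the rank of a matrix, which is special to type $A$.

\begin{question}
What replaces $\tau$ and the families (b)--(e) for other reductive groups?
\end{question}

\end{document}
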